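\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[a4paper,margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\Delta}
\newcommand{\ov}{\overline}
\newcommand{\oGf}{\overline{\Gamma}_f}
\newcommand{\hl}{{\widehat{\lambda}}}
\newcommand{\hm}{{\widehat{\mu}}}
\newcommand{\hn}{{\widehat{\nu}}}
\newcommand{\Hom}{\operatorname{Hom}}
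\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\isoto}{\overset{\sim}{\longrightarrow}}

\begin{document}
\title{The Whittaker functor and a single Whittaker vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arias and Backelin identified the Whittaker functor on a regular integral
block of category $\cO$ with a translation to the wall, composed with
equivalences that come from Harish-Chandra bimodules. We give a short proof,
in which the isomorphism is evaluation at one Whittaker vector of a completed
Verma module. It does not use morphisms of projective functors, the exactness
of the Whittaker functor, or its values on Verma modules.
\end{abstract}

\maketitle

\section{Introduction}
Let $\g=\n^-\oplus\h\oplus\n$ be a semisimple Lie algebra over $\C$ and let
$f$ be a character of $U(\n)$. For a module $M$ in category $\cO$, write
$\ov M$ for the product of its weight spaces. The vectors of $\ov M$ that are
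killed by a power of $\Ker f$ form a module $\oGf(M)$. This is Backelin's
\emph{Whittaker functor} \cite{Bac}, which takes $\cO$ to the category $\N^f$
of Whittaker modules.

Let $\lambda$ and $\mu$ be dominant integral weights, where $\lambda$ is
regular and the stabilizer of $\mu$ is the parabolic subgroup $W_f$ attached
to $f$. The work of Bernstein--Gelfand \cite{BG}, Soergel \cite{S} and
Mili\v{c}i\'c--Soergel \cite{MS} gives equivalences
$\kappa:\cO_\hl\to\cO'_\lambda$ and $\sigma:\cO'_\hm\to\N^f_\hl$, which are
recalled below. With the translation to the wall $\Theta^\mu_\lambda$ between
them one obtains $\tau=\sigma\Theta^\mu_\lambda\kappa$. The main theorem of
Arias and Backelin \cite[Theorem 1]{AB} says that $\oGf\cong\tau$ on
$\cO_\hl$. We give a new proof of this in Theorem \ref{main}. Their corollary,
that $\oGf$ has both adjoints and is a quotient functor, is recovered in
Corollary \ref{adj}.

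The proof in \cite{AB} starts from the results of \cite{Bac} that $\oGf$ is
exact and takes Verma modules to standard Whittaker modules. It checks that
$\oGf$ and $\tau$ each commute with projective functors and with all morphisms
between them. An isomorphism on the Verma module $\D_\lambda$ is then extended
to the projective modules, by lifting their homomorphisms to morphisms of
projective functors, and from there to the whole block. Chen, Cheng and
Mazorchuk \cite{CCM} prove a version that includes Lie superalgebras of type I.
They follow the same strategy, with the extension step supplied by a general
result of Khomenko \cite{Kh}. None of these steps occurs in our proof.

\medskip\noindent
The idea is to compute maps \emph{into} $\ov M$. Let $\fl$ be the Levi
subalgebra with Weyl group $W_f$. As $W_f$ fixes $\mu$, the block of $\mu$ in
category $\cO$ for $\fl$ is semisimple, with one simple object. This makes it
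elementary to see that the standard Whittaker module $\D_\mu(f)$ satisfies
\[
\Hom_\g(\D_\mu(f),\ov M)\cong\Hom_\g(\D_\mu,M)\qquad(M\in\cO).
\]
Applied to the tensor products of $M$ with finite dimensional modules, this
formula identifies the bimodule that corresponds to $\oGf(M)$ under the
Mili\v{c}i\'c--Soergel equivalence. It is the bimodule $\cL(\D_\mu,M)$ of
ad-finite maps $\D_\mu\to M$, which also corresponds to $\tau(M)$. Apart from
textbook facts, the proof of the theorem uses only the equivalences from which
$\tau$ is built. For these blocks, the exactness of $\oGf$ and the finite
generation of $\oGf(M)$ come out as consequences.

Several ingredients have precedents. Constructing a Whittaker vector in the
dual of a Verma module goes back to Kostant \cite{K}. Brown and Romanov
\cite{BR} compute the maps from a standard Whittaker module of regular weight
to such a dual. Our Lemma \ref{vectors} is a counterpart at the weight $\mu$,
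where the target can be any $\ov M$. The functor
$\cL(\D_\mu,-)\otimes_U\D_\mu(f)$, and its use for the quotient property,
appear in \cite{CCM}. Rewriting $\tau$ as a translation on the right side of a
bimodule, the first step of Lemma \ref{tau}, is taken from \cite[\S3.1]{AB}.

\section{Preliminaries}
This section fixes notation and states the known results that we use.

\subsection{Root data}
Put $\fb=\h\oplus\n$ and $U=U(\g)$, and let $Z$ be the center of $U$. The
Chevalley anti-automorphism $u\mapsto u^t$ of $U$ exchanges $\n$ and $\n^-$,
and it is the identity on $\h$ and on $Z$. The Weyl group $W$ acts on $\h^*$ by
the dot-action. Stabilizers $W_\nu$, dominance and regularity refer to this
action.

Fix an algebra homomorphism $f:U(\n)\to\C$. Let $\fp=\fl\oplus\fu\supset\fb$
be the parabolic subalgebra whose Levi factor $\fl\supset\h$ has as simple
roots those on whose root spaces $f$ is nonzero. Let $W_f$ be the Weyl group of
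$\fl$ and put $\n_\fl=\n\cap\fl$. Then $\n=\n_\fl\oplus\fu$ and $f(\fu)=0$.
Throughout, $\lambda$ and $\mu$ are dominant integral weights with
\[
W_\lambda=\{e\},\qquad W_\mu=W_f.
\]

\subsection{Category $\cO$}
Our reference is \cite{H}. The category $\cO'$ consists of the finitely
generated $U$-modules that are locally finite over $\fb$ and over $Z$, and
$\cO\subset\cO'$ consists of those that are semisimple over $\h$. We write
$\D_\nu$ for the Verma module of highest weight $\nu$ and $J_\nu$ for its
annihilator in $Z$. A subscript $\nu$ on a category selects the objects killed
by $J_\nu$. A subscript $\hn$ selects those killed by a power of $J_\nu$.

A simple highest weight module over $\g$ or $\fl$ has a nondegenerate symmetric
\emph{contravariant form}: one has $\langle ua,b\rangle=\langle a,u^tb\rangle$,
and distinct weight spaces are orthogonal.

Let $V$ be the simple finite dimensional module with extremal weight
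$\mu-\lambda$. For $A\in\cO'_\hl$, the translation $\Theta^\mu_\lambda A$ is
the summand of $V\otimes A$ on which $J_\mu$ acts nilpotently. The functor
$\Theta^\mu_\lambda$ is exact, it is biadjoint to the translation out of the
wall $\Theta^\lambda_\mu$, and $\Theta^\mu_\lambda\D_\lambda\cong\D_\mu$
\cite[Chapter 7]{H}.

\subsection{Whittaker modules and the Whittaker functor}
For a $U$-module $A$, the vectors killed by some power of $\Ker f$ form a
submodule $\Gamma_f(A)$. The category $\N^f$ consists of the finitely
generated, locally $Z$-finite modules $N$ with $\Gamma_f(N)=N$. Its objects
have finite length \cite[Theorem 2.6]{MS}.

The completion of a weight module $M=\bigoplus M^\nu$ is $\ov M=\prod M^\nu$.
If a linear map $\phi$ between weight modules is a finite sum of homogeneous
maps, it extends componentwise to a map $\ov\phi$ of the completions, and this
extension respects composition. In particular $U$ acts on $\ov M$. For a finite
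dimensional module $E$ we have $\ov{E\otimes M}=E\otimes\ov M$. The Whittaker
functor is $\oGf(M)=\Gamma_f(\ov M)$, for $M\in\cO$.

Let $D$ be the Verma module over $\fl$ of highest weight $\mu$, and let $I$ be
its annihilator in the center of $U(\fl)$. For $n\geq1$ put
\[
\D^n_\mu(f)=U\otimes_{U(\fp)}
\bigl(U(\fl)/I^nU(\fl)\otimes_{U(\n_\fl)}\C_f\bigr)
=U/(U\Ker f+UI^n).
\]
These modules form an inverse system of surjections, and
$\D_\mu(f)=\D^1_\mu(f)$.

\subsection{Harish-Chandra bimodules and the equivalences}\label{equiv}
A bimodule over $U$ is \emph{ad-finite} if the adjoint action of $\g$ on it is
locally finite. Let $\cH$ be the category of finitely generated ad-finite
bimodules that are locally finite over $Z$. Left and right subscripts on $\cH$
refer to the left and right actions of $Z$. The involution $s$ of $\cH$
exchanges the two sides by the rule $u*y*u'=(u')^t\,y\,u^t$. It also exchanges
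the two subscripts.

For $U$-modules $A$ and $B$, make $\Hom_\C(A,B)$ a bimodule by
$(u\phi u')(a)=u\phi(u'a)$, and let $\cL(A,B)$ be its largest ad-finite
sub-bimodule. Its ad-invariants are $\Hom_U(A,B)$. For $X\in\cH$ and a finite
dimensional module $E$ there are canonical identifications
\cite[Kapitel 6]{J}
\begin{align}
\Hom_U(X\otimes_UA,B)&=\Hom_{U\text{-}U}(X,\cL(A,B)),\label{hom}\\
E\otimes\cL(A,B)&=\cL(A,E\otimes B).\label{tensor}
\end{align}
In the tensor product of $E$ with a bimodule, $\g$ acts diagonally on the left
and through the bimodule alone on the right.

Let $\D^n_\lambda=U\otimes_{U(\fb)}S(\h)/\mathfrak m_\lambda^n$, where
$\mathfrak m_\lambda\subset S(\h)$ is the maximal ideal of $\lambda$. By
\cite{BG}, \cite{S} and \cite{MS}, for $\nu\in\{\lambda,\mu\}$ the functor
\[
F_\nu:\cO'_\hn\to{}_\hn\cH_\hl,\qquad
F_\nu(A)=\varinjlim_n\cL(\D^n_\lambda,A),
\]
is an equivalence. Denote its quasi-inverse by $G_\nu$. On $\cO_\hl$ we have
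$F_\lambda=\cL(\D_\lambda,-)$, and this is an equivalence onto
${}_\hl\cH_\lambda$. By \cite[Theorem 5.1]{MS}, the functor
\[
G_f:{}_\hl\cH_\hm\to\N^f_\hl,\qquad
G_f(X)=\varprojlim_nX\otimes_U\D^n_\mu(f),
\]
is an equivalence too. The transition maps in this limit are onto and $G_f(X)$
has finite length, so $G_f(X)=X\otimes_U\D^n_\mu(f)$ for large $n$. The
equivalences of the introduction are
\[
\kappa=G_\lambda sF_\lambda:\cO_\hl\isoto\cO'_\lambda,\qquad
\sigma=G_fsF_\mu:\cO'_\hm\isoto\N^f_\hl.
\]

\section{The main results}

\subsection{Whittaker vectors in completions}

\begin{lemma}\label{vectors}
For $M\in\cO$ and $n\geq1$, the projection $\ov M\to M^\mu$ restricts to a
bijection
\[
\{v\in\ov M\mid(\Ker f)v=0=I^nv\}\isoto\{m\in M^\mu\mid\n m=0\}.
\]
\end{lemma}

\begin{proof}
Consider the $\fl$-submodule $K=\{m\in M\mid\fu m=0=I^nm\}$. Since $\fu$ is
spanned by root vectors and $I$ preserves weights, a vector of $\ov M$ is
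killed by $\fu$ and $I^n$ exactly when it lies in $\ov K$. So the left hand
side consists of the $v\in\ov K$ such that
\begin{equation}\label{wh}
xv=f(x)v\quad\text{for all }x\in\n_\fl.
\end{equation}

Let $A$ be an $\fl$-subquotient of $K$ or of a sum of copies of $D$. If
$a\in A$ is a nonzero weight vector, then $U(\n_\fl)a$ contains a highest
weight vector for $\fl$. This vector is killed by $I^n$, so by Harish-Chandra's
theorem its weight lies in $W_f\cdot\mu=\{\mu\}$. Thus all weights of $A$ are
$\leq\mu$, and $A^\mu=0$ implies $A=0$. It follows that $D$ is simple. It also
follows that $\n_\fl K^\mu=0$, so that $K^\mu$ is the right hand side of the
lemma. The resulting map $D\otimes K^\mu\to K$ is an isomorphism, because $\mu$
is not a weight of its kernel or cokernel. Hence $\ov K=\ov D\otimes K^\mu$.

It remains to see that \eqref{wh} has exactly one solution in $\ov D$ with a
given $\mu$-component. Let $d$ be a highest weight vector of $D$. The
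contravariant form identifies $\ov D$ with the full linear dual of $D$, and it
turns \eqref{wh} into
\[
\langle v,u^td\rangle=f(u)\langle v,d\rangle
\quad\text{for all }u\in U(\n_\fl).
\]
As $u\mapsto u^td$ is a bijection $U(\n_\fl)\to D$, there is exactly one
solution for each value of $\langle v,d\rangle$.
\end{proof}

Taking $M=\D_\mu$ and $n=1$, we get a vector $w\in\ov{\D_\mu}$ which is killed
by $\Ker f$ and $I$, and whose $\mu$-component is the canonical generator
$v_\mu$ of $\D_\mu$. Let $\iota_n:\D^n_\mu(f)\to\ov{\D_\mu}$ be the
homomorphism with $\iota_n(1)=w$. Any $\phi\in\cL(\D_\mu,M)$ is a finite sum of
weight vectors for the adjoint action, that is, of homogeneous maps. So
$\ov\phi$ is defined.

\begin{proposition}\label{bimodule}
For $M\in\cO$ and $n\geq1$, the map
\[
c_n:\cL(\D_\mu,M)\to\cL(\D^n_\mu(f),\ov M),\qquad
\phi\mapsto\ov\phi\circ\iota_n,
\]
is an isomorphism of bimodules.
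\end{proposition}

\begin{proof}
The formula respects both actions of $U$, so it does take values in ad-finite
maps. On ad-invariants it gives
\[
\Hom_U(\D_\mu,M)\to\Hom_U(\D^n_\mu(f),\ov M).
\]
Evaluation at the generators identifies these spaces with the right and left
hand sides of Lemma \ref{vectors}. For $U$-linear $\phi$, the $\mu$-component
of $\ov\phi(w)$ is $\phi(v_\mu)$. So our map is the inverse of the bijection
in that lemma.

For a finite dimensional module $E$, \eqref{tensor} identifies
$\mathrm{id}_E\otimes c_n$ with the map $c_n$ of the module $E\otimes M$. Thus
$\mathrm{id}_E\otimes c_n$ is bijective on ad-invariants for every $E$. Under
the adjoint action, the source and target of $c_n$ are direct sums of finite
dimensional simple modules. Hence $c_n$ is bijective.
\end{proof}

\subsection{The functor $\tau$}
Recall that $\tau=\sigma\Theta^\mu_\lambda\kappa=
G_f\,(sF_\mu\Theta^\mu_\lambda\kappa):\cO_\hl\to\N^f_\hl$.

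\begin{lemma}\label{tau}
For $M\in\cO_\hl$ there is a natural isomorphism
$sF_\mu\Theta^\mu_\lambda\kappa(M)\cong\cL(\D_\mu,M)$. Therefore
$\cL(\D_\mu,M)\in{}_\hl\cH_\hm$ and $\tau\cong G_f\circ\cL(\D_\mu,-)$.
\end{lemma}

\begin{proof}
Put $X=\cL(\D_\lambda,M)$, so that $F_\lambda\kappa(M)\cong sX$. By
\eqref{tensor}, $F_\mu\Theta^\mu_\lambda\kappa(M)$ is the summand of
$V\otimes sX$ on which $J_\mu$ acts nilpotently from the left. So we want the
summand of $s(V\otimes sX)$ on which $J_\mu$ acts nilpotently from the right.
The bimodule $s(V\otimes sX)$ is the space $V\otimes X$, with $x\in\g$ acting by
\[
x(v\otimes\phi)=v\otimes x\phi,\qquad
(v\otimes\phi)x=x^tv\otimes\phi+v\otimes\phi x.
\]
Sending $v\otimes\phi$ to the map
$v'\otimes a\mapsto\langle v,v'\rangle\phi(a)$ identifies it with
$\cL(V\otimes\D_\lambda,M)$. Here $Z$ acts on the right through
$V\otimes\D_\lambda$. The summand we want is therefore
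$\cL(\Theta^\mu_\lambda\D_\lambda,M)\cong\cL(\D_\mu,M)$.
\end{proof}

\begin{theorem}\label{main}
The functors $\tau$ and $\oGf$ on $\cO_\hl$ are naturally isomorphic.
\end{theorem}

\begin{proof}
Let $M\in\cO_\hl$ and $Y=\cL(\D_\mu,M)$. Define a $U$-linear map, natural in
$M$, by
\[
\varepsilon:G_f(Y)\twoheadrightarrow Y\otimes_U\D_\mu(f)\longrightarrow\ov M,
\qquad \phi\otimes q\mapsto\ov\phi(\iota_1q).
\]
By Lemma \ref{tau} it suffices to show that $\varepsilon$ is injective with
image $\Gamma_f(\ov M)$.

Let $X\in{}_\hl\cH_\hm$ and choose $n$ with $G_f(X)=X\otimes_U\D^n_\mu(f)$.
Proposition \ref{bimodule} and \eqref{hom} give bijections
\[
\Hom_{U\text{-}U}(X,Y)\isoto
\Hom_{U\text{-}U}\bigl(X,\cL(\D^n_\mu(f),\ov M)\bigr)
=\Hom_U(G_f(X),\ov M).
\]
Their composite takes $g$ to the map $x\otimes q\mapsto\ov{g(x)}(\iota_nq)$,
which is $\varepsilon\circ G_f(g)$. As $G_f$ is an equivalence, we conclude
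that composition with $\varepsilon$ is a bijection
\[
\Hom_U(N,G_f(Y))\isoto\Hom_U(N,\ov M)\qquad\text{for every }N\in\N^f_\hl.
\]
Taking $N=\Ker\varepsilon$ shows that $\varepsilon$ is injective. Its image
lies in $\Gamma_f(\ov M)$, since $G_f(Y)\in\N^f$. Conversely, let
$v\in\Gamma_f(\ov M)$. A power of $J_\lambda$ kills $M$ and hence $\ov M$, so
$Uv\in\N^f_\hl$. Taking $N=Uv$ shows that $v$ is in the image of $\varepsilon$.
\end{proof}

\begin{remark}
Since $\varepsilon$ is injective, the surjection in its definition is an
isomorphism. Thus
\[
\cL(\D_\mu,M)\otimes_U\D_\mu(f)\isoto\oGf(M),\qquad
\phi\otimes1\mapsto\ov\phi(w).
\]
In particular, every vector of $\oGf(M)$ is the image of the one vector $w$
under a completed ad-finite map.
\end{remark}

\subsection{The adjoints of $\oGf$}

\begin{cor}\label{adj}
The functor $\oGf:\cO_\hl\to\N^f_\hl$ is exact. It has a left and a right
adjoint, given by
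\[
\oGf^L(N)=G_f^{-1}(N)\otimes_U\D_\mu,\qquad
\oGf^R(N)=\kappa^{-1}\bigl((\Theta^\lambda_\mu\sigma^{-1}N)^{J_\lambda}\bigr),
\]
where $(\ )^{J_\lambda}$ denotes the vectors killed by $J_\lambda$. It is a
quotient functor onto its essential image $G_f({}_\hl\cH_\mu)$: for $N$ in this
image, the unit $N\to\oGf\oGf^L(N)$ is an isomorphism.
\end{cor}

\begin{proof}
Exactness and the right adjoint are read off from
$\oGf\cong\sigma\Theta^\mu_\lambda\kappa$. For $X\in{}_\hl\cH_\hm$, the module
$X\otimes_U\D_\mu$ is a quotient of $E\otimes\D_\mu$, where $E\subset X$ is a
finite dimensional ad-stable generating subspace. So it lies in $\cO_\hl$, and
the left adjoint is read off from $\oGf\cong G_f\circ\cL(\D_\mu,-)$ and
\eqref{hom}.

The functor $\cL(\D_\mu,-)$ takes $\cO_\hl$ into ${}_\hl\cH_\mu$. As $\mu$ is
dominant, its left adjoint $-\otimes_U\D_\mu$ is fully faithful on
${}_\hl\cH_\mu$ \cite[Theorem 5.9]{BG}. Equivalently, the unit
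$X\to\cL(\D_\mu,X\otimes_U\D_\mu)$ is an isomorphism for all
$X\in{}_\hl\cH_\mu$. Applying $G_f$ gives the last assertion.
\end{proof}

\end{document}
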